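\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newcommand{\E}{\mathrm{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\given}{\,|\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{cond}{Condition}
\numberwithin{equation}{section}

\title{Honest credible balls at the nominal level for the horseshoe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the frequentist coverage of credible balls in the sparse normal means model. For the adaptive horseshoe, coverage is known only after the radius is multiplied by a large constant, and only for parameters that satisfy an excessive-bias restriction. We remove both qualifications by adding to the prior a Gaussian component whose variance has a flat prior. The ordinary $(1-\alpha)$-credible ball of the resulting posterior has asymptotic coverage at least $1-\alpha$, uniformly over all vectors with at most $n/(\log n)^{11}$ nonzero coordinates, and the level $1-\alpha$ is attained. With the radius multiplied by $1+n^{-1/9}$ the coverage holds uniformly over $\RR^n$. For every $p$ the expected square radius at vectors with $p$ nonzero coordinates is of order at most $p\log(en/p)+\sqrt n$, which no honest ball can improve. The results follow from a finite-sample calibration inequality for general priors, which also gives nominal coverage for adaptive series priors without self-similarity assumptions.
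\end{abstract}

\section{Introduction}
In the normal means model one observes $Y=(Y_1,\dots,Y_n)$, where
\begin{equation}\label{eq:model}
Y_i=\theta_{0,i}+\eps_i,\qquad i=1,\dots,n,
\end{equation}
and the $\eps_i$ are independent and standard normal. The vector $\theta_0$ is believed to be sparse, to an unknown degree. A Bayesian analysis returns an estimate together with a statement about its error, typically a credible ball. We ask whether this statement can be taken at face value. Can a ball of posterior probability $95\%$ adapt its size to the sparsity, and also contain $\theta_0$ in $95\%$ of repeated samples, whatever $\theta_0$ is?

A standard prior for this problem is the \emph{horseshoe} of Carvalho, Polson and Scott \cite{CPS}. It draws a vector $\mu$ by
\begin{equation}\label{eq:hs}
\mu_i\given\lambda_i,\tau\sim N(0,\lambda_i^2\tau^2),\qquad \lambda_i\sim C^+(0,1),\qquad \tau\sim\pi_n,
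\end{equation}
independently over $i$ given $\tau$. Contraction rates for fixed $\tau$ were found in \cite{PKV}. Van der Pas, Szab\'o and van der Vaart \cite{PSV} proved that the posterior adapts to an unknown number $p_n$ of signals at the square rate $p_n\log n$, as a step towards adaptive credible sets. In \cite{PSVuq} they showed that the credible ball covers $\theta_0$ under two provisos. The radius must be multiplied by a sufficiently large constant. Furthermore, $\theta_0$ must satisfy an \emph{excessive-bias restriction}, which excludes vectors that have much of their energy in coordinates too small to be detected.

The same provisos appear for spike-and-slab and related procedures \cite{BN,CS}, and for priors that adapt to smoothness \cite{SVZ,RS}. Exact coverage is available for sets of a different shape, again under self-similarity \cite{Ray}. Multiple testing with the horseshoe is treated in \cite{BCV}.

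Some price is unavoidable. A ball that is \emph{honest}, meaning that it has the prescribed coverage uniformly over $\RR^n$, cannot have square radius of smaller order than $\sqrt n$ \cite{Li,Baraud}. But honesty is not in conflict with adaptation above this floor, and balls built from risk estimates achieve both \cite{BD,Baraud,RV,NG,BN2}. Their radii are not posterior quantiles. For smoothness classes, \cite{SVZh} showed that the usual hierarchical Bayes procedure does not reach the frequentist limits, and replaced it by a procedure based on risk estimation.

In this paper we reach these limits with an ordinary posterior distribution. We add to $\mu$ a centred Gaussian vector with covariance $tI$, a \emph{nugget}, and give $t$ the flat prior. We make three contributions. First, for the horseshoe with a nugget, the credible ball has nominal coverage without a restriction on the sizes of the signals. No inflation is needed over almost the whole sparse range, and a factor $1+o(1)$ suffices over $\RR^n$. Second, the radius adapts at the optimal rate for honest balls. Third, we prove a calibration inequality for an arbitrary prior with a nugget, and show that under the usual conditions for posterior contraction the nugget adds only $\sqrt n$ to the square rate. To our knowledge this is the first fully Bayesian procedure for sparse vectors whose credible balls are honest at their own level and have optimal adaptive size.

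The prior itself has a history. A nugget with a flat variance is Stein's harmonic prior \cite{Stein}, and mixing over its centre is multiple shrinkage in the sense of George \cite{George}. The link between superharmonicity and conservative estimates of \emph{expected} loss is classical \cite{Stein,LB}, as is the link between harmonic priors and probability matching in fixed dimension \cite{DM}. Sparse priors with an added Gaussian component are used in genetics \cite{ZCS}. Our new ingredient is the identity \eqref{eq:identity} below. It writes the difference between the posterior loss and the true loss as a difference of two residual sums of squares, which the harmonic prior calibrates, plus a term that is a score function. The treatment of this term is in the spirit of second-order Stein identities \cite{Stein,BZ}, but is conditional on a draw from the posterior.

Section~\ref{sec:prior} introduces the prior. Section~\ref{sec:results} states the results, first for the horseshoe and then for general priors. The remaining proofs are in the appendices.

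\subsection{Notation}
Throughout $n\ge3$. We write $\|\cdot\|$ for the Euclidean and the operator norm, $\ell_0[p]$ for the vectors with at most $p$ nonzero coordinates, and $F_n$ for the $\chi^2_n$ distribution function. The symbols $P$ and $\E$ refer to \eqref{eq:model}. The law $Q$, with expectation $\E_Q$, is that of $Y$ from \eqref{eq:model} together with one draw of all parameters from the posterior given $Y$. The constants $c,C$ and those hidden in $\lesssim$ are universal, unless stated otherwise. We set $\zeta_\tau=\sqrt{2\log(e/\tau)}$. With $\theta_{(1)}^2\ge\dots\ge\theta_{(n)}^2$ the ordered square coordinates of $\theta$, let
\[
\cR(\theta)=\sqrt n+\min_{1\le s\le n}\Bigl\{s\log(en/s)+\sum_{j>s}\theta_{(j)}^2\Bigr\}.
\]

\section{Priors with a nugget}\label{sec:prior}
Let $\Pi_0$ be a probability measure on $\RR^n$, the \emph{base prior}. The corresponding \emph{nugget prior} is
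\begin{equation}\label{eq:nugget}
\theta\given\mu,t\sim N(\mu,tI),\qquad \mu\sim\Pi_0,\qquad t\sim\text{Lebesgue measure on }(0,\infty).
\end{equation}
This prior is improper, but the posterior $\Pi(\cdot\given Y)$ under the likelihood $Y\sim N(\theta,I)$ is proper, because $\int_0^\infty(1+t)^{-n/2}\,dt<\infty$. Let $\hat\theta$ and $\Sigma$ be the posterior mean and covariance matrix of $\theta$. For $\alpha\in(0,1)$ define $\hat r$ by $\Pi(\|\theta-\hat\theta\|\le\hat r\given Y)=1-\alpha$, and put
\[
\hat C(L)=\{\theta:\|\theta-\hat\theta\|\le L\hat r\}.
\]
Thus $\hat C(1)$ is the credible ball itself. We abbreviate
\begin{gather*}
\sigma^2=1+t,\qquad B=1/\sigma^2,\qquad S=\|Y-\theta\|^2,\qquad S_\mu=\|Y-\mu\|^2,\qquad S_0=\|\eps\|^2,\\
\rho=\E_Q\|\theta-\theta_0\|^2,\qquad \kappa=1+\E\|\Sigma\|.
\end{gather*}
The number $\rho$ is the expected posterior risk. By Markov's inequality $\E\hat r^2\le\E\tr\Sigma/\alpha\le\rho/\alpha$.

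\begin{lemma}\label{lem:basic}
The following hold for every base prior.
\begin{itemize}
\item[(i)] Given $(Y,\mu,t)$, the vector $\theta$ is $N(Y-B(Y-\mu),(1-B)I)$. Given $(Y,\mu)$, the density of $B$ is proportional to $B^{n/2-2}e^{-BS_\mu/2}$ on $(0,1)$, and the density of $t$ is at most $n/2$. The posterior of $\mu$ has $\Pi_0$-density proportional to $k(S_\mu)$, where $k(x)=\int_0^1B^{n/2-2}e^{-Bx/2}\,dB$.
\item[(ii)] $F_n(x)\le\Pi(S\le x\given Y,\mu)\le F_n(x)+1-F_n(S_\mu)$ for all $x$.
\item[(iii)] $\tr\Sigma\le n$, and $\rho\le2\E\langle\eps,\hat\theta-\theta_0\rangle=2\E\tr\Sigma\le2n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). The formulas follow from conjugacy and the substitution $B=1/(1+t)$. The function $t\mapsto(1+t)^{-n/2}e^{-S_\mu/(2+2t)}$ has logarithmic derivative at least $-n/2$. Hence its integral over $(t,\infty)$ is at least $2/n$ times its value at $t$.

(ii). Given $\mu$, the prior density of $\theta$ is a multiple of $\|\theta-\mu\|^{2-n}$. By Newton's shell theorem the average of this function over the sphere $\{S=x\}$ is $\max(x,S_\mu)^{1-n/2}$. So the posterior density of $S$ is proportional to the $\chi_n^2$ density times a nonincreasing function that equals one on $[0,S_\mu]$. This gives the lower bound, and also $\Pi(S>x\given Y,\mu)\ge F_n(S_\mu)-F_n(x)$.

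(iii). By (ii), $\tr\Sigma\le\E_Q(S\given Y)\le n$. Now take expectations in
\[
\|\theta-\theta_0\|^2=S-S_0+2\langle\eps,\theta-\theta_0\rangle,
\]
and apply Stein's lemma to $\hat\theta$, whose Jacobian matrix is $\Sigma$.
\end{proof}

By (i), a Gibbs sampler for the base prior needs little change. One runs it with noise variance $1+t$, and adds a truncated gamma draw for $B$ and a normal draw for $\theta$.

\section{Coverage and size}\label{sec:results}

\subsection{The horseshoe}
In this subsection the base prior is \eqref{eq:hs}, with a hyperprior of the following kind.

\begin{cond}\label{cond:hyper}
The density $\pi_n$ is supported on $[1/n,1]$. On this interval $\pi_n\ge1/n$, and $\log\pi_n$ is concave and twice continuously differentiable.
\end{cond}

\begin{ex}
The uniform distribution on $[1/n,1]$ and the half-Cauchy distribution truncated to this interval, both proposed in \cite{PSV}, satisfy Condition~\ref{cond:hyper}.
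\end{ex}

Our main result is that the credible ball is a confidence set at its own level.

\begin{theorem}\label{thm:cover}
Assume Condition~\ref{cond:hyper} and fix $\alpha\in(0,1)$.
\begin{itemize}
\item[(i)] If $p_n\le n/(\log n)^{11}$, then
\[
\liminf_{n\to\infty}\ \inf_{\theta_0\in\ell_0[p_n]}P\bigl(\theta_0\in\hat C(1)\bigr)\ge1-\alpha.
\]
This remains true for the infimum over the larger set $\{\theta_0:\cR(\theta_0)\le n/(\log n)^{10}\}$.
\item[(ii)] If in addition $p_n/\sqrt n\to\infty$, then $\inf_{\theta_0\in\ell_0[p_n]}P(\theta_0\in\hat C(1))\to1-\alpha$.
\item[(iii)] Without any restriction on $\theta_0$,
\[
\liminf_{n\to\infty}\ \inf_{\theta_0\in\RR^n}P\bigl(\theta_0\in\hat C(1+n^{-1/9})\bigr)\ge1-\alpha.
\]
\end{itemize}
\end{theorem}

\begin{proof}
See Appendices~\ref{app:iii}--\ref{app:ii}.
\end{proof}

The vectors that give equality in (ii) have many coordinates equal to $1/2$ and no large ones. They violate the excessive-bias restriction. The horseshoe component treats such coordinates as noise, and the nugget accounts for them.

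The second result shows that coverage is not obtained by making the ball large.

\begin{theorem}\label{thm:size}
Under Condition~\ref{cond:hyper}, $\rho\lesssim\cR(\theta_0)$ for every $\theta_0\in\RR^n$. In particular, for all $1\le p\le n$,
\[
\sup_{\theta_0\in\ell_0[p]}\E\hat r^2\le\frac C\alpha\bigl(p\log(en/p)+\sqrt n\bigr).
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:size}.
\end{proof}

Neither term can be improved by an honest ball. The first is the square minimax rate of estimation \cite{DJHS}, and the second is the bound of \cite{Li,Baraud}. When $p\log(en/p)\gtrsim\sqrt n$ the posterior thus contracts at the minimax rate, and the nugget costs nothing in order. For sparser vectors the horseshoe without a nugget contracts faster, which is why its credible balls cannot be honest.

We make no claim about the uninflated ball for dense vectors, and the exponents in Theorem~\ref{thm:cover} have not been optimized. All results assume a known noise variance and concern the Euclidean norm.

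\subsection{General priors}
Theorem~\ref{thm:cover} rests on the following inequalities, which need no assumptions on $\Pi_0$ or $\theta_0$.

\begin{theorem}\label{thm:calib}
For every base prior, $\theta_0\in\RR^n$ and $\alpha\in(0,1)$:
\begin{itemize}
\item[(i)] With $\Delta=(\rho\kappa/n)^{1/6}$ and $\Upsilon=\E_Q(1-F_n(S_\mu))$,
\[
1-\alpha-5\Delta\le P\bigl(\theta_0\in\hat C(1)\bigr)\le1-\alpha+5\Delta+2\sqrt\Upsilon.
\]
\item[(ii)] For all $0<\omega\le1/8$ and $\Lambda\ge0$,
\[
P\bigl(\theta_0\in\hat C(1+6\omega)\bigr)\ge1-\alpha-2\omega-2\Bigl[Q(\|\theta-\theta_0\|^2<\Lambda)+\frac{\kappa}{\omega^2(\Lambda+\sqrt n)}\Bigr]^{1/2}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:calib}.
\end{proof}

The term $\Upsilon$ is small if the base prior underfits, in the sense that $S_\mu-n\gg\sqrt n$. If $\Delta$ is small too, the coverage is then close to $1-\alpha$ from both sides. To use the theorem one must bound $\kappa$, which measures the posterior spread in the worst single direction, and $\rho$. We give a sufficient condition for each.

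\begin{cond}\label{cond:hier}
The base prior is a mixture over a hyperparameter $\eta$. There are numbers $K\ge2$ and $N\ge1$ and a probability measure $\varrho$ such that, for every value of $Y$, the posterior of $\eta$ has a $\varrho$-density bounded by $N$, and $\|\cov(\theta\given Y,\eta,t)\|\le K$ for all $\eta$ and $t\le n$.
\end{cond}

Any mixture of $N$ log-concave priors satisfies this with $K=2$. Indeed, the Brascamp--Lieb inequality \cite{BL} states that a density $e^{-W}$ on a convex set, with $\nabla^2W$ positive definite, satisfies
\begin{equation}\label{eq:BL}
\var f\le\E\bigl[\nabla f^T(\nabla^2W)^{-1}\nabla f\bigr],
\end{equation}
so that a log-concave prior has posterior covariance at most $I$.

\begin{proposition}\label{prop:kappa}
Under Condition~\ref{cond:hier}, $\kappa\lesssim K\log(nN)+\sqrt{\rho K\log(nN)}$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:kappa}.
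\end{proof}

The condition for $\rho$ is the usual set of prior mass and entropy requirements \cite{GGV,VZ}. It is imposed on the base prior only.

\begin{cond}\label{cond:ggv}
There are $\sqrt{\log n}\le\delta\le\bar\delta$ and a set $\Theta\subset\RR^n$ such that $\Pi_0(\|\mu-\theta_0\|\le\delta)\ge e^{-\delta^2}$, $\Pi_0(\Theta^c)\le e^{-4\delta^2}$, and $\Theta$ is covered by at most $e^{\bar\delta^2}$ balls of radius $\bar\delta$.
\end{cond}

\begin{theorem}\label{thm:gensize}
Under Condition~\ref{cond:ggv}, $\rho\lesssim\bar\delta^2+\sqrt n$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:gensize}.
\end{proof}

\begin{ex}
Let $e_1,\dots,e_n$ be an orthonormal basis. Let the base prior draw $d\in\{1,\dots,n\}$ with probabilities proportional to $n^{-d}$, and set $\mu=\sum_{j\le d}\mu_je_j$ for independent $\mu_j\sim N(0,n)$. Condition~\ref{cond:hier} holds with $K=2$ and $N=n$.

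Consider the Sobolev ball $\sum_jj^{2\beta}\langle\theta_0,e_j\rangle^2\le An$, and allow constants to depend on $A$ and $\beta$. For $d_0=\lceil(n/\log n)^{1/(2\beta+1)}\rceil$ the square approximation error of the first $d_0$ terms is $O(d_0\log n)$. The unit ball around this approximation has prior mass at least $e^{-Cd_0\log n}$. Hence Condition~\ref{cond:ggv} holds for large $n$, with $\delta^2\asymp\bar\delta^2\asymp d_0\log n$ and $\Theta=\{d\le5\delta^2/\log n,\ \|\mu\|\le n^2\}$. It follows that
\[
\rho/n\lesssim(n/\log n)^{-2\beta/(2\beta+1)}+n^{-1/2}.
\]
By Theorem~\ref{thm:calib} and Proposition~\ref{prop:kappa}, the ball $\hat C(L)$ has asymptotic coverage at least $1-\alpha$, uniformly over the Sobolev ball, for every $\beta>0$ and $L>1$. For $\beta>1/4$ one can take $L=1$. No polished tail condition is needed.
\end{ex}

\appendix

\section{Proofs for general priors}

\subsection{Proof of Theorem \ref{thm:calib}}\label{app:calib}
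Put $v=\theta-\theta_0$, $T=\|\theta-\hat\theta\|^2$, $T_0=\|\theta_0-\hat\theta\|^2$ and $U=\langle v,\theta-\hat\theta-\eps\rangle$. Since $T-T_0=\|v\|^2-2\langle v,\hat\theta-\theta_0\rangle$ and $S_0-S=2\langle v,\eps\rangle-\|v\|^2$, we have
\begin{equation}\label{eq:identity}
T-T_0=S_0-S+2U.
\end{equation}
Let $q$ be the Bayesian marginal density of $Y$ and $\phi_n$ the $N(0,I)$ density. Under $Q$ the conditional density of $Y$ given $\theta$ is proportional to $\phi_n(y-\theta_0)\phi_n(y-\theta)/q(y)$. Because $\nabla\log q=\hat\theta-y$, the logarithm of this density has gradient $\theta-\hat\theta-\eps$ and Hessian $-(I+\Sigma)$. The Hessian is bounded, by Lemma~\ref{lem:basic}(iii). Thus $U$ is the derivative of the log density in the direction $v$, which is fixed given $\theta$. Integration by parts gives
\begin{equation}\label{eq:score}
\E_Q(U^2\given\theta)=\E_Q\bigl(v^T(I+\Sigma)v\given\theta\bigr)\le\|v\|^2\,\E_Q(1+\|\Sigma\|\given\theta).
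\end{equation}
We use three elementary facts. The $\chi^2_n$ density is bounded by $n^{-1/2}$. The variable $F_n(S_0)$ is uniform on $[0,1]$. A nonnegative variable with mean at most $p$ exceeds $\sqrt p$ with probability at most $\sqrt p$.

(i). Let $\mathcal E=\{|U|>\Delta\sqrt n\}$. Apply Chebyshev's inequality and \eqref{eq:score} on the event $\{\|v\|^2\le\rho/\Delta^2\}$, and Markov's inequality to its complement. This gives
\[
Q(\mathcal E)\le\frac{\rho\kappa}{n\Delta^4}+\Delta^2=2\Delta^2.
\]
Outside $\mathcal E$, by \eqref{eq:identity}, the inequality $S\le S_0-2\Delta\sqrt n$ implies $T\ge T_0$, which in turn implies $S\le S_0+2\Delta\sqrt n$. By Lemma~\ref{lem:basic}(ii),
\[
-2\Delta-\Pi(\mathcal E\given Y)\le\Pi(T\ge T_0\given Y)-F_n(S_0)\le2\Delta+\Pi(\mathcal E\given Y)+\E_Q(1-F_n(S_\mu)\given Y).
\]
The probability $\Pi(T\ge T_0\given Y)$ is at most $\alpha$ if $\theta_0\notin\hat C(1)$, and at least $\alpha$ otherwise. The first event therefore has probability at most $\alpha+2\Delta+2\sqrt{2\Delta^2}$, and the second at most $1-\alpha+2\Delta+2\sqrt{2\Delta^2+\Upsilon}$.

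(ii). Now let $\mathcal E=\{|U|>\omega(\|v\|^2+\sqrt n)\}$. By \eqref{eq:score}, applied on $\{\|v\|^2\ge\Lambda\}$, the expression in square brackets in the theorem is an upper bound for $Q(\mathcal E)$. If $\mathcal E$ fails and $S\le S_0-2\omega\sqrt n$, then
\[
T-T_0\ge-2\omega\|v\|^2\ge-4\omega(T+T_0).
\]
Hence $T_0\le T(1+4\omega)/(1-4\omega)\le(1+6\omega)^2T$. If $\theta_0\notin\hat C(1+6\omega)$, the latter inequality has posterior probability at most $\alpha$, and so $F_n(S_0)\le\alpha+2\omega+\Pi(\mathcal E\given Y)$. We conclude as in (i). \qed

\subsection{Proof of Proposition \ref{prop:kappa}}\label{app:kappa}
Let $\xi=(\eta,t)$ if $t\le n$, and $\xi=\infty$ otherwise. Write $b_\xi$ and $\Sigma_\xi$ for the mean and covariance of $\theta-\theta_0$ given $(Y,\xi)$. For fixed $\xi$ the Jacobian matrix of $\eps\mapsto b_\xi$ is $\Sigma_\xi$.

Given $(Y,\mu)$ and $t>n$, the variable $BS_\mu$ is a $\chi^2_{n-2}$ variable truncated from above, and $B\le1/n$. By Lemma~\ref{lem:basic}(i), therefore, $\|\Sigma_\infty\|\le1+\E_Q(B^2S_\mu\given Y,t>n)\le2$. So $\|\Sigma_\xi\|\le K$ for every $\xi$. The same lemma shows that the posterior of $\xi$ has density at most $n^2N$ relative to the equal mixture $\varrho'$ of $\varrho\otimes U[0,n]$ and the point mass at $\infty$.

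Let $D=\tr\cov(b_\xi\given Y)$. Then $\|\Sigma\|\le K+D$ and $\tr\Sigma=\E_Q(\tr\Sigma_\xi\given Y)+D$. By Lemma~\ref{lem:basic}(iii),
\[
\E D=\E_Q\bigl(\langle\eps,b_\xi\rangle-\tr\Sigma_\xi\bigr).
\]
Fix $\xi$ and $0<\gamma\le1/(2K)$. The map $\eps\mapsto\eps-\gamma b_\xi$ is the gradient of a strictly convex function, hence injective. Its Jacobian determinant is at least $\exp(-\gamma\tr\Sigma_\xi-\gamma^2K\tr\Sigma_\xi)$. Changing variables in $\int\phi_n=1$ gives $\E e^{f_\xi}\le1$, where
\[
f_\xi=\gamma\bigl(\langle\eps,b_\xi\rangle-\tr\Sigma_\xi\bigr)-\gamma^2K\bigl(\tr\Sigma_\xi+\|b_\xi\|^2\bigr).
\]
By Jensen's inequality,
\[
\E_Qf_\xi\le\log\Bigl(n^2N\int\E e^{f_\xi}\,d\varrho'(\xi)\Bigr)\le\log(n^2N).
\]
As $\E_Q(\tr\Sigma_\xi+\|b_\xi\|^2)=\rho$, this says that $\E D\le\gamma K\rho+\gamma^{-1}\log(n^2N)$. Minimize over $\gamma$. \qed

\subsection{The size of the nugget}
The next lemma is deterministic. The weight $(1+S_\mu/s)^{-s}$, read as $1$ if $s=0$, will allow arbitrarily large signals.

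\begin{lemma}\label{lem:t}
Let $0\le s\le n/8$ and $x\ge\max\{\sqrt n,\,s\log(1+n/s)\}$. Suppose that, at the observed $Y$,
\[
\Pi_0(S_\mu\le n+x)\ge e^{-x}\int(1+S_\mu/s)^{-s}\,d\Pi_0(\mu).
\]
Then $\E_Q(1-B\given Y)\lesssim x/n$. If $x\le n/2000$, then also $\Pi(B<0.95\given Y)\lesssim e^{-c\sqrt n}$.
\end{lemma}

\begin{proof}
We may assume $20x\le n$, so that $n\ge400$. The function $k$ is decreasing, and $k(w)$ is a multiple of $w^{1-n/2}F_{n-2}(w)$, where $F_{n-2}(w)\ge1/2$ for $w\ge n$. For $w\ge n+20x$ we thus have
\[
k(w)\le2k(n+x)e^{x/2}(w/n)^{1-n/2},\qquad(1+w/s)^s\le e^x(w/n)^s.
\]
Moreover $(w/n)^{1-n/2+s}\le(1+20x/n)^{-n/4}\le2^{-5x}$. The posterior normalizing constant is at least $k(n+x)\Pi_0(S_\mu\le n+x)$. Hence
\[
\Pi(S_\mu>n+20x\given Y)\le2e^{5x/2}2^{-5x}\le2e^{-x/2}.
\]
Given $(Y,\mu)$, the variable $B$ decreases stochastically with $S_\mu$, and $BS_\mu$ is a $\chi^2_{n-2}$ variable conditioned to be at most $S_\mu$. For $S_\mu\le w=n+20x$ the conditional mean of $1-B$ is therefore at most $2\E(w-\chi^2_{n-2})_+/w\lesssim x/n$. If $w\le1.01n$, the conditional probability of $B<0.95$ is at most $2F_{n-2}(0.96n)\lesssim e^{-cn}$.
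\end{proof}

\subsection{Proof of Theorem \ref{thm:gensize}}\label{app:gensize}
Let $\bar\Pi$ be $\Pi_0$ conditioned on $\|\mu-\theta_0\|\le\delta$. By Markov's inequality $\bar\Pi(S_\mu\le n+x)\ge1/2$ for
\[
x=2\delta^2+\sqrt n+(S_0-n)_++4\int|\langle\eps,\mu-\theta_0\rangle|\,d\bar\Pi(\mu).
\]
Lemma~\ref{lem:t} with $s=0$ gives $\E_Q(1-B)\lesssim(\delta^2+\sqrt n)/n$. The same bound holds for $Q(t>1)$.

Next we bound the probability of $\mathcal B=\{t\le1,\ \|\mu-\theta_0\|>17\bar\delta\}$, by the testing argument of \cite{GGV}. Let $p_{\mu,t}$ be the $N(\mu,(1+t)I)$ density. By the proof of Lemma~\ref{lem:basic}(i) and Jensen's inequality,
\[
\iint\frac{p_{\mu,t}}{p_{\theta_0,0}}(Y)\,dt\,d\Pi_0\ge\frac2n\exp\Bigl(-\frac32\delta^2+\Bigl\langle\eps,\int(\mu-\theta_0)\,d\bar\Pi\Bigr\rangle\Bigr).
\]
This is at least $(2/n)e^{-5\delta^2/2}$, except with probability $e^{-\delta^2/2}$.

For each covering ball whose centre $\mu_j$ is at distance $d_j\ge16\bar\delta$ from $\theta_0$, reject if $\langle Y-\theta_0,\mu_j-\theta_0\rangle\ge d_j^2/2$. This has probability at most $e^{-d_j^2/8}$ under $\theta_0$. Under $p_{\mu,t}$, with $\mu$ in the ball and $t\le1$, it has probability at least $1-e^{-d_j^2/64}$. Combining these tests and using Fubini's theorem, we find
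\[
Q(\mathcal B)\le e^{-31\bar\delta^2}+e^{-\delta^2/2}+\frac n2e^{5\delta^2/2}\bigl(e^{-4\bar\delta^2}+e^{-4\delta^2}\bigr)\le3n^{-1/2}.
\]
On $\mathcal B\cup\{t>1\}$ we use
\[
\|\theta-\theta_0\|^2\le8n+2(S-2n)_++2(S_0-2n)_+.
\]
The last two terms have bounded expectations, by Lemma~\ref{lem:basic}(ii). On the complement, Lemma~\ref{lem:basic}(i) gives
\[
\E_Q(\|\theta-\theta_0\|^2\given Y,\mu,t)\le2(17\bar\delta)^2+(1-B)(2S_0+n).
\]
Both contributions to $\rho$ are $O(\bar\delta^2+\sqrt n)$. \qed

\section{Proofs for the horseshoe}
We may assume that $n$ is larger than a universal constant, because $\rho\le2n$. Given $(Y,\tau,t)$ the coordinates are independent, and $(Y_i/\sigma,\mu_i/\sigma)$ follows the scalar model of Appendix~\ref{app:scalar} with parameter $\tau/\sigma$. We write $\E'$, $\var'$, $\cov'$ for moments given $(Y,\tau,t)$. In the notation of that appendix, put
\[
m_i=m_{\tau/\sigma}(Y_i/\sigma),\qquad z_i=z_{\tau/\sigma}(Y_i/\sigma),\qquad r_i=(Y_i-\mu_i)^2.
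\]
The derivative of the log likelihood of $(\tau,t)$ with respect to $\log\tau$ is $\sum_im_i$. By Lemmas~\ref{lem:basic}(i) and~\ref{lem:scalar}(i),
\begin{equation}\label{eq:cond}
\E'\theta_i=Y_i-B\,\E'(Y_i-\mu_i)=Y_i(1-B+Bz_i),\qquad\E'r_i^j\lesssim(\sigma\zeta_{\tau/\sigma})^{2j},\quad j=1,2.
\end{equation}
Since $B\zeta^2_{\tau/\sigma}\lesssim\log n$ for all $t$ and all $\tau\ge1/n$, it follows that
\begin{equation}\label{eq:K}
\var'\theta_i\lesssim\log n,\qquad(\E'\theta_i-Y_i)^2\lesssim\log n.
\end{equation}

\subsection{The hyperparameters}
As in \cite{PSV}, we locate $\tau$ through the sign of the derivative of the likelihood. Define $d_\tau(a)=\tau^{1/4}a^2$ if $a^2\le\zeta_\tau^2/4$, and $d_\tau(a)=1$ otherwise. Then $d_\tau(a)\lesssim\min(a^2/\zeta_\tau^2,1)$. The functions $\tau\zeta_\tau$ and $\tau/\zeta_\tau$ are increasing on $(0,1]$.

\begin{lemma}\label{lem:tau}
There is a constant $c_*>0$ with the following property. If $\tau_*\in[n^{-3/5},1]$ and $\sum_id_\tau(\theta_{0,i})\le c_*n\tau/\zeta_\tau$ for all $\tau\in[\tau_*,1]$, then $Q(\tau/\sigma>4\tau_*)\le n^{-3}$.
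\end{lemma}

\begin{proof}
Let $\tau\in[\tau_*,1]$. For small $c_*$, Lemmas~\ref{lem:scalar}(iv) and~\ref{lem:shift} give a constant $c_1>0$ with
\[
\sum_i\E m_\tau(Y_i)\le-3c_1n\tau/\zeta_\tau,\qquad\sum_i\E m_\tau^2(Y_i)\lesssim n\tau.
\]
By Bernstein's inequality, $\sum_im_\tau(Y_i)\le-2c_1n\tau/\zeta_\tau$, except with probability $\exp(-cn^{2/5}/\log n)$. Take a union bound over a grid of mesh $1/n$ in $\log\tau$, and use $|\tau\partial_\tau m_\tau|\le1$. Outside an event of probability $n^{-4}$ we obtain
\[
\sum_im_\tau(Y_i)\le-c_1n\tau_*/\zeta_{\tau_*}\le-n^{1/3}\qquad\text{for all }\tau\in[\tau_*,1].
\]
Fix $t$. There is nothing to prove if $4\sigma\tau_*\ge1$. Otherwise, as $m_\tau(y)$ increases with $|y|$, the display gives $\sum_im_i\le-n^{1/3}$ for $\tau\in[\sigma\tau_*,1]$. The likelihood at any $\tau>4\sigma\tau_*$ is then at most $2^{-n^{1/3}}$ times its minimum over $[\sigma\tau_*,2\sigma\tau_*]$. This interval has prior mass at least $n^{-2}$. So $\Pi(\tau>4\sigma\tau_*\given Y,t)\le n^22^{-n^{1/3}}$.
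\end{proof}

Write $\cR=\cR(\theta_0)$ and let $s$ attain the minimum in its definition. Let $I_1$ index $s$ largest coordinates of $\theta_0$ in absolute value, and let $I_0$ index the others. Then $s\log(en/s)\le\cR$ and $\sum_{I_0}\theta_{0,i}^2\le\cR$.

\begin{lemma}\label{lem:loc}
There are constants $M$ and $c_0<1/M$ such that the following holds if $\cR\le c_0n$. With $\tau_*$ defined by $n\tau_*\zeta_{\tau_*}=M\cR$,
\[
Q(\tau/\sigma>4\tau_*)\le n^{-3},\qquad\E_Q(1-B)\lesssim\cR/n.
\]
If $\cR\le n/\log n$, then also $Q(B<0.95)\le n^{-3}$.
\end{lemma}

\begin{proof}
For $M\ge2$ we have $(s/n)\zeta_{s/n}\le M\cR/n$. So $\tau_*\ge s/n$, and $s\zeta_{\tau_*}^2\le2\cR$. Also $\tau_*\ge n^{-3/5}$, because $\cR\ge\sqrt n$. For $\tau\ge\tau_*$,
\[
\sum_id_\tau(\theta_{0,i})\lesssim s+\cR/\zeta_\tau^2\le(3/M)\,n\tau/\zeta_\tau.
\]
For large $M$ the first assertion follows from Lemma~\ref{lem:tau}.

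For the other assertions we verify the hypothesis of Lemma~\ref{lem:t}. By the inequality of arithmetic and geometric means and Lemma~\ref{lem:scalar}(i),
\[
\int(1+S_\mu/s)^{-s}\,d\Pi_0\le\int\prod_{i\in I_1}(1+r_i)^{-1}\,d\Pi_0\le C^s\prod_{i\in I_1}(1+Y_i^2)^{-1}.
\]
Fix $\tau\in[s/n,2s/n]$, an interval of prior mass at least $n^{-2}$. For $i\in I_1$, the prior probability of $|\mu_i-Y_i|\le1$ is at least $c(s/n)/(1+Y_i^2)$. By \eqref{eq:tails}, the event that $|\mu_i|\le1$ for all $i\in I_0$ has probability at least $e^{-Cs}$, if $c_0$ is small. Given this event, $\sum_{I_0}\mu_i^2$ has mean $O(s)$. By Markov's inequality and symmetry, the inequalities $\sum_{I_0}\mu_i^2\le Cs$ and $\sum_{I_0}Y_i\mu_i\ge0$ then hold together with conditional probability at least $1/4$.

On the intersection of all these events, $S_\mu\le\sum_{I_0}Y_i^2+Cs$. The hypothesis of Lemma~\ref{lem:t} therefore holds with
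\[
x=C\cR+\Bigl(\sum_{I_0}Y_i^2-n\Bigr)_+.
\]
Here $\E x\lesssim\cR$. If $\cR\le n/\log n$, then $P(x>n/2000)\le e^{-cn}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:size}}\label{app:size}
Since $\rho\le2n$, we may assume $\cR\le c_0n$. Let $\tau_*$ be as in Lemma~\ref{lem:loc}, and put
\[
\beta(Y)=\E_Q(1-B\given Y)+\Pi(\tau/\sigma>4\tau_*\given Y).
\]
Then $\beta\le2$ and $\E\beta\lesssim\cR/n$. By \eqref{eq:cond} and Lemma~\ref{lem:scalar}(ii),
\[
|\hat\theta_i|\le|Y_i|\bigl(\beta(Y)+C\min\{1,\tau_*J(Y_i)\}\bigr).
\]
Let $H=(S_0+\sum_{I_0}Y_i^2)/2$. It has mean at most $3n/2$ and variance $O(n)$, and it bounds $\sum_{I_0}|\eps_iY_i|$. We also have $|\eps_iY_i|\le2Y_i^2+\theta_{0,i}^2$. With $f_\tau$ as in Lemma~\ref{lem:shift},
\begin{align*}
\E\sum_{I_0}\eps_i(\hat\theta_i-\theta_{0,i})=\E\sum_{I_0}\eps_i\hat\theta_i
&\le2n\E\beta+2\E(H-2n)_++C\sum_{I_0}\bigl(\E f_{\tau_*}(Y_i)+\theta_{0,i}^2\bigr)\\
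&\lesssim\cR+\sqrt n+n\tau_*\zeta_{\tau_*}\lesssim\cR.
\end{align*}
The corresponding sum over $I_1$ is at most $\sqrt{s\rho}$, by the Cauchy--Schwarz inequality. Lemma~\ref{lem:basic}(iii) gives $\rho\le2\sqrt{s\rho}+C\cR$, whence $\rho\lesssim\cR$. \qed

\subsection{Proof of Theorem \ref{thm:cover}(iii)}\label{app:iii}
We first verify Condition~\ref{cond:hier}, with $\eta=\tau$. By \eqref{eq:K} we can take $K\asymp\log n$. Divide the range of $\log\tau$ into $\lceil n\log n\rceil$ cells of equal length. Let $\varrho$ choose a cell uniformly and then sample from $\pi_n$ restricted to this cell. Since $|\sum_im_i|\le n$, the marginal likelihood of $\tau$ varies by at most a factor $e$ on a cell. So we can take $N=e\lceil n\log n\rceil$. Proposition~\ref{prop:kappa} and Theorem~\ref{thm:size} yield $\kappa\lesssim\sqrt\cR\log n$.

Next we bound $\|\theta-\theta_0\|$ from below. Let $a_i=\min(|\theta_{0,i}|,1)/3$ and $s_0=\sum_ia_i^2$. Given $(\tau,t)$, the prior density of $\theta_i$ is a mixture of centred normal densities, so it decreases with $|\theta_i|$. Shift the interval $[\theta_{0,i}-a_i,\theta_{0,i}+a_i]$ by $2a_i$ towards the origin. This does not decrease the prior density. If $|\eps_i|\le1$, it multiplies the likelihood by a factor of at least $e^{-2}$. Hence in that case
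\[
\Pi(|\theta_i-\theta_{0,i}|\ge a_i\given Y,\tau,t)\ge1/9.
\]
By conditional independence,
\[
\E_Qe^{-\|\theta-\theta_0\|^2}\le\E\prod_i\bigl(1-ca_i^21\{|\eps_i|\le1\}\bigr)\le e^{-2c_2s_0}
\]
for a constant $c_2>0$. Thus $Q(\|\theta-\theta_0\|^2<c_2s_0)\le e^{-c_2s_0}$.

Take $\Lambda=c_2s_0$ if $s_0\ge\sqrt n/\log n$, and $\Lambda=0$ otherwise. Choosing $s=\max(1,\#\{i:|\theta_{0,i}|>1\})$ in the definition of $\cR$ shows that $\cR\lesssim\sqrt n+s_0\log n$. So in both cases $\Lambda+\sqrt n\gtrsim\cR/\log n$, and
\[
\frac{\kappa}{\Lambda+\sqrt n}\lesssim\frac{(\log n)^2}{\sqrt\cR}\le n^{-1/4}(\log n)^2.
\]
Apply Theorem~\ref{thm:calib}(ii) with $\omega=n^{-1/9}/6$. All error terms tend to zero, uniformly in $\theta_0$. \qed

\subsection{Proof of Theorem \ref{thm:cover}(i)}\label{app:i}
Put $\nu=\log n$ and assume $\cR\le n/\nu^{10}$. For large $n$ this covers $\ell_0[p_n]$. We show that $\kappa\lesssim\nu^3$. Then $\rho\kappa/n\lesssim\nu^{-7}$, and Theorem~\ref{thm:calib}(i) applies. The bound on $\kappa$ comes from log-concavity of the posterior of $(\tau,B)$ on the rectangle
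\[
G=[1/n,\nu^{-10}]\times[0.95,1].
\]
In Lemma~\ref{lem:loc} we have $\tau_*=o(\nu^{-10})$, so that $Q(G^c)\le2n^{-3}$.

\emph{Step 1: the Hessian.} With $g_\tau$ the prior density of $\mu_i$ given $\tau$, the posterior density of $(\tau,B)$ is proportional to $\pi_n(\tau)e^{-W}$, where
\[
W=-(n/2-2)\log B-\sum_i\log\int e^{-B(Y_i-\mu)^2/2}g_\tau(\mu)\,d\mu.
\]
Let $u_i=\lambda_i\tau$, $w_i=u_i^2/(\sigma^2+u_i^2)$ and $\chi_i=(u_i^2-\tau^2)/(u_i^2+\tau^2)$. Given $u_i$ we have $\mu_i\sim N(w_iY_i,\sigma^2w_i)$, and $\E'w_i=z_i$. Differentiation and Lemma~\ref{lem:scalar}(v) give
\begin{gather*}
\partial_B^2W=\frac{n/2-2}{B^2}-\frac14\sum_i\var'r_i,\qquad
\partial_\tau\partial_BW=\frac1{2\tau}\sum_i\cov'(\chi_i,r_i),\\
\partial_\tau^2W\ge\frac1{\tau^2}\sum_im_i^2-Cn.
\end{gather*}
On $G$, by \eqref{eq:cond}, we have $\E'r_i^j\lesssim\nu^j$ and $|Y_i|(1-z_i)\lesssim\sqrt\nu$. We claim that
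\[
\var'r_i\lesssim\nu^2z_i,\qquad|\cov'(\chi_i,r_i)|\lesssim\nu z_i.
\]
For $z_i\ge1/2$ this follows from the moment bounds. For $z_i<1/2$ we have $Y_i^2\lesssim\nu$. Then $\var'r_i\le8Y_i^2\E'\mu_i^2+2\E'\mu_i^4\lesssim\nu^2z_i$. Furthermore, the conditional mean of $r_i$ given $u_i$ differs from $Y_i^2$ by $|(w_i^2-2w_i)Y_i^2+\sigma^2w_i|\lesssim\nu w_i$, which bounds the covariance.

Let $Z_1=\sum_iz_i$ and $Z_2=\sum_iz_i^2$. By Lemma~\ref{lem:scalar}(iii), $m_i^2\ge cz_i^2-C\tau^2$. Thus, on $G$,
\begin{equation}\label{eq:hess}
\partial_B^2W\ge n/3-C\nu^2Z_1,\qquad|\partial_\tau\partial_BW|\lesssim\nu Z_1/\tau,\qquad\partial_\tau^2W\ge cZ_2/\tau^2-Cn.
\end{equation}

\emph{Step 2: the sums $Z_1$ and $Z_2$.} Let $y_0=1+\sqrt{6\log\nu}$ and $y_1=\sqrt{20\log\nu}$. At most $\cR$ coordinates of $\theta_0$ exceed one in absolute value, and $P(|Y_i|\ge y_1)\ge P(|\eps_i|\ge y_1)$ for every $i$. By Chernoff's inequality the event
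\[
\mathcal A=\bigl\{\#\{i:|Y_i|>y_0\}\le Cn\nu^{-3},\quad\#\{i:|Y_i|\ge y_1\}\ge cn\nu^{-10}/y_1\bigr\}
\]
has probability at least $1-1/n$. On $G$, Lemma~\ref{lem:scalar}(ii) gives $z_i\lesssim\tau\nu^{13/4}$ if $|Y_i|\le y_0$, and $z_i\gtrsim\tau\nu^{19/2}/y_1^2$ if $|Y_i|\ge y_1$. So on $\mathcal A$, uniformly over $G$,
\[
Z_2\gtrsim n\tau^2\nu^9/y_1^5,\qquad Z_1\lesssim n\nu^{-3},\qquad Z_1\lesssim n\tau\nu^{13/4}+\sqrt{n\nu^{-3}Z_2}.
\]
These bounds imply $n\tau^2=o(Z_2)$, $\nu^2Z_1=o(n)$ and $\nu^2Z_1^2=o(nZ_2)$. By \eqref{eq:hess}, the Hessian of $W$ is bounded below on $G$ by $c\operatorname{diag}(Z_2/\tau^2,n)$. The same is true for $W-\log\pi_n$, by Condition~\ref{cond:hyper}.

\emph{Step 3: the covariance.} Differentiating \eqref{eq:cond}, we find on $G$ that
\begin{align*}
|\partial_\tau\E'\theta_i|&=B|Y_i\cov'(w_i,\chi_i)|/\tau\le2|Y_i|z_i(1-z_i)/\tau\lesssim\sqrt\nu\,z_i/\tau,\\
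|\partial_B\E'\theta_i|&=\bigl|-\E'(Y_i-\mu_i)+(B/2)\cov'(Y_i-\mu_i,r_i)\bigr|\lesssim\nu^{3/2}.
\end{align*}
Apply \eqref{eq:BL} to the posterior restricted to $G$ and to each function $\E'\theta_i$, and sum over $i$. On $\mathcal A$ this gives $\tr\cov(\E'\theta\given Y,G)\lesssim\nu+\nu^3$. By \eqref{eq:K} and the law of total covariance,
\[
\|\Sigma\|\lesssim\nu+\nu^3+n\nu\,\Pi(G^c\given Y)\qquad\text{on }\mathcal A.
\]
Outside $\mathcal A$ we use $\|\Sigma\|\le n$. Taking expectations yields $\kappa\lesssim\nu^3$. \qed

\subsection{Proof of Theorem \ref{thm:cover}(ii)}\label{app:ii}
Let $\theta_0$ have $q_n=\lfloor\min(p_n,\sqrt n\log n)\rfloor$ coordinates equal to $1/2$ and all others equal to zero. By Appendix~\ref{app:i} we have $\Delta\to0$. In view of Theorem~\ref{thm:calib}(i), it suffices to show that $(S_\mu-n)/\sqrt n\to\infty$ in $Q$-probability.

Since $\sum_id_\tau(\theta_{0,i})=q_n\tau^{1/4}/4$, Lemma~\ref{lem:tau} applies with $\tau_*=n^{-3/5}$. Together with Lemma~\ref{lem:loc}, it shows that $\tau/\sigma\le4\tau_*$ and $B\ge0.95$ with $Q$-probability tending to one. Given the local scales, $\langle Y,\mu\rangle$ is normal with mean $\sum_iw_iY_i^2$ and variance $\sigma^2\sum_iw_iY_i^2$. On the preceding event, therefore,
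\[
\E'|\langle Y,\mu\rangle|\lesssim1+\sum_iY_i^2z_i\lesssim1+\sum_if_{\tau_*}(Y_i).
\]
By Lemma~\ref{lem:shift} the right side has expectation
\[
O\bigl(n\tau_*\zeta_{\tau_*}+q_n\tau_*^{1/2}\zeta_{\tau_*}^{3/2}\bigr)=o(\sqrt n).
\]
Hence $S_\mu\ge\|Y\|^2-2\langle Y,\mu\rangle=n+q_n/4+O_Q(\sqrt n)$. Finally $q_n/\sqrt n\to\infty$. \qed

\section{Lemmas on the scalar horseshoe model}\label{app:scalar}
Fix $\tau\in(0,1]$. Let $y\given\mu\sim N(\mu,1)$ and $\mu\given u\sim N(0,u^2)$, where $u>0$ has density $p(u)=2\tau/(\pi(\tau^2+u^2))$. Let $g_\tau$ and $\psi_\tau$ be the marginal densities of $\mu$ and $y$, and let $\phi$ be the standard normal density. Theorem~1 of \cite{CPS} states that
\[
\tfrac12\log(1+4/\mu^2)<\sqrt{2\pi^3}\,g_1(\mu)<\log(1+2/\mu^2).
\]
By scaling,
\begin{equation}\label{eq:tails}
\frac{\tau}{1+\mu^2}\lesssim g_\tau(\mu)\lesssim\frac\tau{\mu^2}.
\end{equation}
Put $w=u^2/(1+u^2)$ and $\chi=\tau\partial_\tau\log p=(u^2-\tau^2)/(u^2+\tau^2)$, and define
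\begin{gather*}
z_\tau(y)=\E(w\given y),\qquad m_\tau(y)=\E(\chi\given y)=\tau\partial_\tau\log\psi_\tau(y),\\
J(y)=\int_0^1e^{x^2y^2/2}\,dx\asymp\frac{e^{y^2/2}}{1+y^2}.
\end{gather*}
We write $\E_a$ for the expectation under $y\sim N(a,1)$.

The function $m_\tau$ was introduced in \cite{PSV}, where its monotonicity and the asymptotics of $\E_0m_\tau$ as $\tau\to0$ are proved. The sign of $\E_0m_\tau$ for larger $\tau$ is checked numerically there. We give a direct proof for all $\tau$.

\begin{lemma}\label{lem:scalar}
Uniformly in $y\in\RR$ and $\tau\in(0,1]$:
\begin{itemize}
\item[(i)] $\int(1+(y-\mu)^2)^{-1}g_\tau(\mu)\,d\mu\lesssim(1+y^2)^{-1}$ and $\int_{y-1}^{y+1}g_\tau\gtrsim\tau/(1+y^2)$. Furthermore, $\E((y-\mu)^{2j}\given y)\lesssim\zeta_\tau^{2j}$ for $j=1,2$.
\item[(ii)] $z_\tau(y)\asymp\min\{1,\tau J(y)\}$.
\item[(iii)] $m_\tau$ is even and strictly increasing in $|y|$, with $|m_\tau|\le1$ and $|\tau\partial_\tau m_\tau|\le1$. For $\tau$ below a universal constant, $m_\tau\ge cz_\tau-C\tau$.
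\item[(iv)] $\E_0m_\tau^2\lesssim\tau$ and $\E_0m_\tau\le-c\tau/\zeta_\tau$.
\item[(v)] $\partial_\tau^2\log\psi_\tau\le C-m_\tau^2/\tau^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). The first two bounds follow from \eqref{eq:tails}, after splitting the first integral at $|\mu|=|y|/2$. They imply that $\psi_\tau(y)\gtrsim\tau/(1+y^2)$ and $\E(e^{(y-\mu)^2/4}\given y)\lesssim1/\tau$. The latter gives the moment bounds.

(ii). Let $h=\sqrt{1-w}\,e^{wy^2/2}$ and $h_0=\sqrt{1-w}$. The posterior density of $u$ is $hp/\bar h(y)$, where $\bar h(y)=\int hp\,du=\psi_\tau(y)/\phi(y)$. We have $\bar h(0)\ge c$ and $0<1-\bar h(0)\le\int\min(u^2,1)p\,du\lesssim\tau$.

Note that $u^2p\le2\tau/\pi$ for all $u$, and $u^2p\ge\tau/\pi$ for $u\ge1$. Substituting $x=\sqrt w$, so that $dx=(1+u^2)^{-3/2}du$, we obtain
\begin{equation}\label{eq:wh}
\tau J\lesssim\int_1^\infty whp\,du\le\int_0^\infty whp\,du\lesssim\tau J.
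\end{equation}
For $y>0$ it follows that $0\le\bar h'(y)=y\int whp\,du\lesssim\tau yJ(y)\le3\tau J'(y)$. Hence $\bar h\asymp1+\tau J$, and (ii) follows from \eqref{eq:wh}.

(iii). The posterior of $u$ has a strictly increasing likelihood ratio in $y^2$, and $\chi\in(-1,1)$ is strictly increasing in $u$. This proves the monotonicity. The bound on the derivative follows from $\tau\partial_\tau m_\tau=\E(\chi^2-1\given y)+\var(\chi\given y)$. Since $\int\chi p\,du=0$,
\begin{equation}\label{eq:mh}
m_\tau\bar h=\int\chi(h_0-1)p\,du+\int\chi(h-h_0)p\,du.
\end{equation}
The first integral is at most $1-\bar h(0)\lesssim\tau$ in absolute value. Let $\tau\le1/2$. In the second integral $h\ge h_0$, while $\chi\ge0$ for $u\ge\tau$ and $\chi\ge1/2$ for $u\ge1$. By \eqref{eq:wh} the range $u\ge1$ contributes at least $c\tau J-C\tau$. The range $u\le\tau$ contributes at least
\[
-(e^{\tau^2y^2/2}-1)\ge-4\tau^2e^{y^2/8}\ge-C\tau^2J.
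\]
For small $\tau$ we get $m_\tau\bar h\ge c\tau J-C\tau$. Divide by $\bar h$.

(iv). By \eqref{eq:mh}, $|m_\tau|\bar h\le1+\bar h-2\bar h(0)$. As $\E_0\bar h=1$ and $\bar h\ge c$, we obtain $\E_0m_\tau^2\le\E_0|m_\tau|\lesssim\tau$. The same inequality gives $|m_\tau(y_*)|\lesssim\tau$ at the point $y_*>0$ where $\bar h(y_*)=1$. Since $\int m_\tau\psi_\tau\,dy=\int\chi p\,du=0$,
\[
-\E_0m_\tau=\int\bigl(m_\tau(y)-m_\tau(y_*)\bigr)\bigl(\psi_\tau(y)-\phi(y)\bigr)\,dy.
\]
Both factors have the sign of $|y|-y_*$, so the integral is positive. By continuity it is bounded away from zero on compact subsets of $(0,1]$. For small $\tau$ and $|y|\ge2\zeta_\tau$, parts (ii) and (iii) give $m_\tau(y)\ge c$ and $\psi_\tau(y)\ge2\phi(y)$. This range contributes at least $c\int_{2\zeta_\tau}^\infty\psi_\tau\gtrsim\tau/\zeta_\tau$.

(v). The left side equals $\int h\,\partial_\tau^2p\,du/\bar h-m_\tau^2/\tau^2$, where
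\[
\partial_\tau^2p=p\,\frac{2\tau^2-6u^2}{(\tau^2+u^2)^2}.
\]
This function has integral zero, and changes sign from positive to negative at $u_0=\tau/\sqrt3$. Let $A$ be the value of the nondecreasing function $u\mapsto e^{wy^2/2}$ at $u_0$. Then
\[
\int h\,\partial_\tau^2p\,du\le A\int(h_0-1)\,\partial_\tau^2p\,du\lesssim A\int_{u_0}^\infty u^2\,\frac{\tau}{u^4}\,du\lesssim A.
\]
On the other hand $\bar h\ge A\int_{u_0}^\tau h_0p\,du\gtrsim A$.
\end{proof}

\begin{lemma}\label{lem:shift}
For $f=m_\tau$ and $f=m_\tau^2$ we have $|\E_af-\E_0f|\lesssim d_\tau(a)$. The function $f_\tau(y)=y^2\min\{1,\tau J(y)\}$ satisfies $\E_af_\tau\lesssim\tau\zeta_\tau+a^2$ and $\E_{1/2}f_\tau\lesssim\tau^{1/2}\zeta_\tau^{3/2}$.
\end{lemma}

\begin{proof}
For even $f$ we have $\E_af=\E_0[f(y)e^{-a^2/2}\cosh(ay)]$. The factor $e^{-a^2/2}\cosh(ay)$ has mean one and variance $\cosh(a^2)-1\le a^4e^{a^2}$ under $\E_0$. Hence
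\begin{equation}\label{eq:shift}
|\E_af-\E_0f|\le(\E_0f^2)^{1/2}a^2e^{a^2/2}.
\end{equation}
If $a^2\le\zeta_\tau^2/4$, then $e^{a^2/2}\le(e/\tau)^{1/4}$, and the first assertion follows from Lemma~\ref{lem:scalar}(iv). For other $a$ it follows from $|m_\tau|\le1$.

Next, $f_\tau(y)\lesssim\min(y^2,\tau e^{y^2/2})$. Splitting the integrals at $|y|=\zeta_\tau$ gives $\E_0f_\tau\lesssim\tau\zeta_\tau$ and $\E_0f_\tau^2\lesssim\tau\zeta_\tau^3$. For $a^2\le\zeta_\tau^2/4$, which includes $a=1/2$, apply \eqref{eq:shift} and note that $\tau^{1/4}\zeta_\tau^{3/2}$ is bounded. For other $a$ use $\E_af_\tau\le1+a^2\le3a^2$.
\end{proof}

\end{document}
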